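# Almost additive parameters of random trees are asymptotically normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a tree parameter such that $F(T)-F(T_1)-F(T_2)$ is bounded whenever deleting an edge splits $T$ into $T_1$ and $T_2$. We prove that $F$ satisfies a central limit theorem, with convergence of mean and variance, on every critical conditioned Galton–Watson tree with finite offspring variance. No locality, recursion or decay of correlations is assumed. Under an additional moment condition the error may grow like $|T|^{1/2-\varepsilon}$, and the exponent $1/2$ is sharp. Applications include the eigenvalue counting function, the energy and the number of maximum matchings. The same method gives a central limit theorem for every square-integrable local toll function, and proves Janson's conjecture on general subtree counts under the optimal moment condition.

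## 1. Introduction

Trees are finite, rooted and ordered. We write $o$ for the root, $|T|$ for the number of vertices and $d(v)$ for the outdegree of $v$. The fringe subtree $T^v$ consists of $v$ and its descendants, and $T^{(r)}$ is $T$ truncated at height $r$.

Throughout, $\xi$ is an offspring distribution with $p_d=\mathbb P(\xi=d)$, $\mathbb E\xi=1$ and $0<\sigma^2=\operatorname{Var}\xi<\infty$. Let $\mathcal T$ be the Galton–Watson tree, and let $\mathcal T_n$ be $\mathcal T$ conditioned to have $n$ vertices, for those $n$ where this is possible. Uniform labelled trees and uniform plane trees are examples.

A *parameter* is a real function on trees. A parameter $f$, called a *toll*, defines the additive functional $\Sigma f(T)=\sum_{v\in T}f(T^v)$. It is *$r$-local* if $f(T)=f(T^{(r)})$, and *local* if this holds for some $r\ge1$. We say that $F$ satisfies the *full CLT* if, for some $\mu\in\mathbb R$ and $\gamma\ge0$,

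$$\frac{F(\mathcal T_n)-\mu n}{\sqrt n}\xrightarrow{d}N(0,\gamma^2),\qquad \mathbb EF(\mathcal T_n)=\mu n+o(\sqrt n),\qquad \operatorname{Var}F(\mathcal T_n)=\gamma^2n+o(n).$$

### Previous results

Asymptotic normality was first proved for individual parameters, such as the independence number [12] and pattern counts [4]. General theorems for tolls that are small on large trees are due to Wagner [15] and Janson [9, Theorem 1.5]. Janson also proved the following result, which we use.

**Theorem J** ([9, Theorem 1.13]). *If $f$ is bounded and local, then $\Sigma f$ satisfies the full CLT with $\mu=\mathbb Ef(\mathcal T)$.*

Ralaivaosaona, Šileikis and Wagner [14] extended this to "almost local" tolls. They assume $f(T)=O(d(o)^\alpha)$, $\mathbb E\xi^{2\alpha+1}<\infty$, and a polynomial rate of local approximation. Isaev, Southwell and Zhukovskii [7] treated Lipschitz parameters of uniform labelled trees, assuming that distant perturbations act additively. Each of these general theorems thus has a quantitative locality or decay hypothesis.

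Let $N_{\mathbf t}(T)$ count the connected subgraphs of $T$ that are isomorphic, as ordered rooted trees, to a fixed tree $\mathbf t$ of maximum outdegree $\Delta$. Then $N_{\mathbf t}=\Sigma n_{\mathbf t}$, where $n_{\mathbf t}$ counts the copies containing the root. Janson [10] proved that

$$N_{\mathbf t}(\mathcal T_n)/n\to\mathbb En_{\mathbf t}(\mathcal T)<\infty\quad\text{in }L^1\qquad\text{if }\mathbb E\xi^\Delta<\infty. \tag{1}$$

He conjectured asymptotic normality under a suitable moment condition. Rakotoniaina and Ralaivaosaona [13] proved it when $\mathbb E\xi^{2\Delta+1}<\infty$. They also showed that the variance can be superlinear when $\mathbb E\xi^{2\Delta}=\infty$.

### New results

Our main theorem has no locality hypothesis. Let $\omega:\{1,2,\dots\}\to[1,\infty)$ be nondecreasing, with $\omega(n)/\sqrt n$ nonincreasing, and put $\omega(0)=\omega(1)$. We say that $F$ has *cut cost at most $\omega$* if, for every tree $T$ and every $v\ne o$,

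$$|F(T)-F(T^v)-F(T\setminus T^v)|\le\omega(|T|).$$

**Theorem 1.** *Suppose that $F$ has cut cost at most $\omega$, where*

$$\sum_{n\ge1}\frac{\omega(n)}{n^{3/2}}<\infty\qquad\text{and}\qquad \mathbb E\big[\xi^2\omega(\xi^2)^2\big]<\infty. \tag{2}$$

*Then $F$ satisfies the full CLT.*

*In particular, if the cut cost is at most a constant $c_0$, the full CLT holds for every $\xi$ of finite variance. In that case either $\gamma>0$, or for every $n$ all possible values of $F(\mathcal T_n)$ lie in an interval of length $2c_0$.*

The hypotheses are preserved by linear combinations, so joint normality follows by the Cramér–Wold device.

The second theorem concerns tolls. Write $\|f\|_2^2=\mathbb Ef(\mathcal T)^2$. Let $f_r$ be the $r$-local toll with $f_r(\mathcal T)=\mathbb E[f(\mathcal T)\mid\mathcal T^{(r)}]$, and put $e_r(f)=\|f-f_r\|_2$.

**Theorem 2.** *If $\|f\|_2<\infty$ and $e_r(f)=O(r^{-1/2}(\log r)^{-\beta})$ for some $\beta>1$, then*

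$$\frac{\Sigma f(\mathcal T_n)-n\,\mathbb Ef(\mathcal T)}{\sqrt n}\xrightarrow{d}N(0,\gamma^2)$$

*for some $\gamma\ge0$. In particular, this holds for every local $f$ with $\|f\|_2<\infty$.*

Every bounded toll has $e_r(f)=O(r^{-1/2})$, because $\mathcal T$ reaches height $r$ with probability $O(1/r)$. For bounded tolls, Theorem 2 therefore asks only for a logarithmic gain over the trivial bound.

**Theorem 3.** *If $\mathbb E\xi^{2\Delta}<\infty$, then $N_{\mathbf t}$ satisfies the full CLT with $\mu=\mathbb En_{\mathbf t}(\mathcal T)$. If moreover $\Delta\ge2$ and $\xi$ is unbounded, then $\gamma>0$.*

*If $\mathbb E\xi^{2\Delta}=\infty$ and $\mathbf t$ is the star with $\Delta$ children, then $(N_{\mathbf t}(\mathcal T_n)-a_n)/\sqrt n$ is not tight for any constants $a_n$.*

Degeneracy for bounded $\xi$ is treated in [13]. Section 7 gives applications of Theorem 1 and shows that the exponents $1/2$ in Theorems 1 and 2 are sharp.

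### Method

We split $\mathcal T_n$ at the last common ancestor of two random vertices. This single split transfers second-moment bounds from unconditioned forests to $\mathcal T_n$ (Section 2). We then cut the unconditioned tree into independent pieces at every scale, and deduce that a parameter with small cut cost is automatically a limit of local additive functionals (Section 4).

The bounded case of Theorem 1 is an analogue of the central limit theorem for quasimorphisms along random walks [3]. The summation over scales is in the spirit of Maxwell and Woodroofe [11].

## 2. A transfer inequality

Constants $C,c>0$ may depend on $\xi$, on $\omega$ and on the fixed parameter under study. They do not depend on $n$ or on any scale. In Lemmas 4 and 5 they depend only on $\xi$.

Put $\pi(T)=\prod_v p_{d(v)}$, and call $T$ *admissible* if $\pi(T)>0$. Note that $p_0>0$. Let $\pi_n=\mathbb P(|\mathcal T|=n)$, and let $\ell$ be the gcd of the support of $\xi$. It is standard [8] that $\pi_n\sim cn^{-3/2}$ along $n\equiv1\pmod\ell$, and $\pi_n=0$ otherwise.

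Let $\mathbf F_d$ be a forest of $d$ independent copies of $\mathcal T$. Since $\mathbb P(|\mathcal T|>n)\asymp n^{-1/2}$,

$$\mathbb E\min(|\mathbf F_d|,n)\le Cd\sqrt n,\qquad \mathbb P(|\mathbf F_d|\le n)\le e^{-cd/\sqrt n}. \tag{3}$$

Extend each parameter $X$ to forests by summing over components, and define the seminorm

$$\|X\|_*^2=\sup_{n\ge1}\ \sup_{1\le d\le\sqrt n}\ \frac1{d\sqrt n}\,\mathbb E\big[X(\mathbf F_d)^2;\ |\mathbf F_d|\le n\big].$$

Clearly $\|X\|_*\le\|X\|_2$. If $X=\sum_jX_j$ pointwise on admissible trees, then $\|X\|_*\le\sum_j\|X_j\|_*$. Moreover, for all $d$ and $n$,

$$\mathbb E\big[X(\mathbf F_d)^2;\ |\mathbf F_d|\le n\big]\le Cn\|X\|_*^2. \tag{4}$$

To prove (4), split the forest into $k\le1+2d/\sqrt n$ groups of at most $\sqrt n$ trees. The trees outside a given group are independent of it and must have total size at most $n$. By Cauchy–Schwarz and (3), the left side is at most $k^2e^{-c(d/\sqrt n-1)}n\|X\|_*^2$.

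Now choose independent uniform vertices $x,y$ of $\mathcal T_n$, and let $w=x\wedge y$ be their last common ancestor. Delete the edges from $w$ to its children. This leaves a tree $B_0$, in which $w$ is a leaf, and the branches $B_1,\dots,B_{d(w)}$. Define

$$\partial X=X(\mathcal T_n)-\sum_{i=0}^{d(w)}X(B_i).$$

Adding a multiple of $|T|$ to $X$ does not change $\partial X$.

**Lemma 4.**

(a) *For every parameter $X$, $\ \mathbb E(X(\mathcal T_n)-\partial X)^2\le Cn\|X\|_*^2$.*

(b) *$\mathbb P(d(w)=d)\le Cp_d\min(1+d^2,n)$.*

(c) *$\mathbb P(B_0=T,\ w=v)\le Cn^{-1/2}\pi(T)$ for every tree $T$ and leaf $v$.*

(d) *$\mathbb P(\operatorname{dist}(x,w)<K)\le CK/\sqrt n$ for integers $K\ge1$.*

*Proof.* Given the branches at $w$, the number of ordered pairs with last common ancestor $w$ is $1+2\sum_a|B_a|+2\sum_{a<b}|B_a||B_b|$. Also $n^2\pi_n\ge c\sqrt n$. So an outcome $(B_0,w,B_1,\dots,B_d)$ of total size $n$ has probability at most

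$$Cn^{-1/2}p_d\prod_{i=0}^d\pi(B_i)\sum_{A\subseteq\{1,\dots,d\},\ |A|\le2}\ \prod_{a\in A}|B_a|. \tag{5}$$

Summing over $w$ contributes a factor at most $|B_0|$. Call the indices in $A\cup\{0\}$ *special*. Special trees carry the measure $\hat\pi(T)=|T|\pi(T)$, and the other trees carry the probability measure $\pi$. The $\hat\pi$-mass of trees of size $m$ is $O(m^{-1/2})$. Hence, for $m\le n$,

$$\hat\pi^{\otimes j}(\text{total size}=m)\le\begin{cases}C,&j\le2,\\ C\sqrt n,&j=3.\end{cases} \tag{6}$$

There are $O(1+d^2)$ sets $A$, and $\sum_dp_d(1+d^2)<\infty$.

(a) Fix $d$ and $A$. Write $\sum_iX(B_i)$ as a sum of at most four terms: one for each special tree, and one for the forest of the other trees.

For a special tree, integrate out all the other trees using (6) with $j\le2$. The integral of its squared term is at most

$$Cn\,\mathbb E[X(\mathcal T)^2;|\mathcal T|\le n]\le Cn^{3/2}\|X\|_*^2.$$

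For the forest, integrate out the special trees using (6), and apply (4). This gives the same bound. Multiply by $Cn^{-1/2}p_d$ and sum over $d$ and $A$.

(b) By (5), (6) and (3), the probability is at most $Cp_d(1+d^2)e^{-c(d-2)/\sqrt n}$, which gives the claim.

(c) Fix $(B_0,w)$ in (5) and use (6) with $j\le2$.

(d) Pairs with $x=w$ or $y=w$ correspond to $|A|\le1$ and contribute $O(n^{-1/2})$. For the remaining pairs, replace the size of the branch containing $x$ by its number of vertices of depth less than $K$. This has $\pi$-mean $K$. Two special trees remain, and (6) applies. ∎

## 3. A class of Gaussian parameters

Call a toll $g$ *centred* if $\mathbb Eg(\mathcal T)=0$. Let $\mathcal L$ consist of the functionals $\Sigma g$ with $g$ bounded, local and centred. Let $\mathcal H$ be the closure of $\mathcal L$ under $\|\cdot\|_*$. It is a vector space.

**Lemma 5.**

(a) *If $g$ is centred and $r$-local, then $\|\Sigma g\|_*\le C\sqrt r\,\|g\|_2$.*

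(b) *If $g$ is centred, $\|g\|_2<\infty$ and $\sum_j2^{j/2}e_{2^j}(g)<\infty$, then $\Sigma g\in\mathcal H$.*

(c) *Every parameter $h$ with $\|h\|_2<\infty$ belongs to $\mathcal H$.*

*Proof.* (a) Assume $\|g\|_2<\infty$. Let $Z_k$ be the size of generation $k$ of $\mathbf F_d$, and put

$$D_k=\mathbf 1\{Z_0+\dots+Z_k\le n\}\sum_{v\text{ in generation }k}g(\mathbf F_d^v).$$

On $\{|\mathbf F_d|\le n\}$ we have $\Sigma g(\mathbf F_d)=\sum_kD_k$. Given the forest up to height $k$, the variable $D_k$ has mean zero. It is determined by the forest up to height $k+r$. Thus $D_k$ and $D_l$ are orthogonal when $|k-l|\ge r$, and

$$\mathbb E\Big(\sum_kD_k\Big)^2\le2r\|g\|_2^2\sum_k\mathbb E[Z_k;\ Z_0+\dots+Z_k\le n]\le2r\|g\|_2^2\,\mathbb E\min(|\mathbf F_d|,n).$$

Now use (3).

(b) If $g$ is local, truncate it, recentre it and use (a). In general, $g=g_1+\sum_{j\ge0}(g_{2^{j+1}}-g_{2^j})$ on admissible trees. By (a), the additive functionals of the summands have summable seminorms.

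(c) Since $\|h\|_*\le\|h\|_2$, we may assume that $h$ is bounded and local. Then $h=\Sigma g$ with $g(T)=h(T)-\sum_{v\text{ child of }o}h(T^v)$. This toll is local and square-integrable, and it is centred because $\mathbb E\xi=1$. Apply (b). ∎

**Proposition 6.** *If $X\in\mathcal H$, then $Y_n(X):=(X(\mathcal T_n)-\partial X)/\sqrt n$ converges to some $N(0,\gamma^2)$, in distribution and with its first two moments.*

*Proof.* Let $G=\Sigma g\in\mathcal L$, with $g$ being $r$-local. Splitting at $w$ changes the toll at no more than $r$ vertices, so $|\partial G|\le2r\sup|g|$. The assertion for $G$ therefore follows from Theorem J.

Now take $G_k\in\mathcal L$ with $\|X-G_k\|_*\to0$. By Lemma 4(a),

$$\sup_n\mathbb E\big(Y_n(X)-Y_n(G_k)\big)^2\to0\qquad(k\to\infty).$$

So the limiting standard deviations of the $Y_n(G_k)$ form a Cauchy sequence, with some limit $\gamma$. The uniform $L^2$ approximation gives convergence of the law and of the first two moments. ∎

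Thus the full CLT holds for $F$ as soon as

$$F-\mu|\cdot|\in\mathcal H\qquad\text{and}\qquad\mathbb E(\partial F)^2=o(n). \tag{7}$$

For convergence in distribution alone, the second condition can be weakened to $\partial F/\sqrt n\to0$ in probability.

## 4. The central limit theorem in Theorem 1

Put $\varepsilon_j=\omega(4^j)/2^j$. By (2) and monotonicity, $\sum_j\varepsilon_j<\infty$. In particular $\omega(n)=o(\sqrt n)$. The assumptions on $\omega$ also give

$$\omega(m)^2\le\omega(L)^2(1+m/L)\qquad(m\ge0,\ L\ge1). \tag{8}$$

We first check the second condition in (7). Since $|\partial F|\le d(w)\omega(n)$, Lemma 4(b) gives

$$\frac1n\mathbb E(\partial F)^2\le C\sum_{d\ge1}p_dd^2\,\frac{\min(d^2,n)\,\omega(n)^2}{n}.$$

The fraction is at most $\omega(d^2)^2$, and it tends to zero for fixed $d$. By (2) and dominated convergence, the sum tends to zero. It remains to find $\mu$ with $F-\mu|\cdot|\in\mathcal H$.

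### 4.1. Independent pieces

Give the vertices independent labels $U_v$, uniform on $(0,1)$, and write $\mathbb E_U$ for expectation over the labels. Call $v$ *$j$-marked* if $U_v\le4^{-j}$. Put

$$V_j=\{a\wedge b:\ a,b\text{ are }j\text{-marked}\}.$$

Equivalently, $v\in V_j$ if $v$ is $j$-marked or at least two of its branches contain $j$-marks. This depends only on the labelled tree $T^v$.

Delete the edge above every non-root vertex of $V_j$. The components are the *$j$-pieces*. A piece remembers its labels and the positions of the deleted edges below it, which we call *holes*. Its size and its $F$-value ignore the holes.

The piece $P(v)$ rooted at $v\in V_j$ is called *regular*. If $o\notin V_j$, there is one further piece, the *top piece* $R$, which contains $o$. If $o\in V_j$, we let $R$ be a single hole, with $|R|=0$, and all functions of pieces vanish on it.

Fix $j\ge1$, and write $s=4^j$, $q=1/s$ and $V=V_j$. In the labelled tree $\mathcal T$, put $\rho=\mathbb P(o\in V)$. Let $P$ have the law of $P(o)$ given $o\in V$.

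*Given the piece containing $o$, and whether $o\in V$, the labelled subtrees in its holes are independent copies of $\mathcal T$ conditioned on $o\in V$.* Indeed, this piece has a prescribed shape $S$ exactly when three conditions hold:

1. The vertices of $S$ have the prescribed degrees.
2. The subtree in each hole has its root in $V$.
3. No non-root vertex of $S$ lies in $V$.

Under condition 2 every hole contains a mark. Condition 3 and the status of $o$ then depend only on $S$ and its labels. The claim follows from the product form of the labelled Galton–Watson measure.

Consequently, we can explore $\mathbf F_d$ by revealing the top pieces and then filling the holes one at a time. The regular pieces appear as the first $N$ terms of an i.i.d. sequence $P_1,P_2,\dots$ of copies of $P$. This sequence is independent of the top pieces, and $N$ is a stopping time of the exploration.

**Lemma 7.** *Let $\psi$ be a function of pieces with $\mathbb E\psi(P)=0$ and $\mathbb E\psi(P)^2<\infty$. Put $\Psi(T)=\mathbb E_U\sum_{v\in V}\psi(P(v))$. Then*

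$$\mathbb E[\Psi(\mathbf F_d)^2;\ |\mathbf F_d|\le n]\le Cd\sqrt n\,\frac{\mathbb E\psi(P)^2}{\mathbb E\min(|P|,n)}, \tag{9}$$

*with $C$ depending only on $\xi$, and $\Psi\in\mathcal H$.*

*Proof.* Let $\tau$ be the minimum of $N$ and the first $i$ with $|P_1|+\dots+|P_i|>n$. This is a bounded stopping time, and $\tau=N$ when $|\mathbf F_d|\le n$. By Jensen's inequality and Wald's second identity, the left side of (9) is at most $\mathbb E\tau\cdot\mathbb E\psi(P)^2$. By Wald's first identity and (3),

$$\mathbb E\tau\cdot\mathbb E\min(|P|,n)=\mathbb E\sum_{i\le\tau}\min(|P_i|,n)\le\mathbb E\min(|\mathbf F_d|,2n)\le Cd\sqrt n.$$

This proves (9).

In particular $\|\Psi\|_*^2\le C\,\mathbb E\psi(P)^2$. To prove $\Psi\in\mathcal H$, we may therefore assume that $\psi$ is bounded. We have $\Psi=\Sigma g$, where $g(T)=\mathbb E_U[\psi(P(o));\ o\in V]$ is bounded and centred.

Let $E_r$ be the event that every path from the root to depth $r$ contains a marked non-root vertex. Generation $r$ has mean size one, so $\mathbb P(E_r^c)\le(1-q)^r$.

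Suppose that $E_r$ holds. Consider the vertices $v$ with no mark strictly between $o$ and $v$. They have depth at most $r$, and those of depth $r$ are marked. For such a $v$, the tree $T^v$ contains a mark if and only if it contains one within $T^{(r)}$. It follows that the status of $o$ and the piece containing $o$ are the same in $T$ and in $T^{(r)}$. Hence

$$e_r(g)^2\le\mathbb E\big(g(\mathcal T)-g(\mathcal T^{(r)})\big)^2\le4\sup|\psi|^2\,(1-q)^r.$$

Lemma 5(b) gives $\Psi\in\mathcal H$. ∎

### 4.2. Sizes of the pieces

**Lemma 8.** *Uniformly in $j$,*

$$\mathbb E|R|^k\le Cs^{k-1/2}\quad(k=1,2,3),\qquad cs\le\mathbb E\min(|P|,s)\le\mathbb E|P|\le s,$$

$$\mathbb E|P|^2\le Cs^2,\qquad \mathbb E\big[|P|^2\omega(|P|)^2\big]\le Cs^2\omega(s)^2.$$

*Proof.* Let $\eta$ be the probability that $\mathcal T$ contains a mark. By (3), $\eta\le\mathbb E\min(q|\mathcal T|,1)\le C\sqrt q$. Thus

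$$q\le\rho\le q+\mathbb E\tbinom\xi2\,\eta^2\le Cq.$$

A nonempty top piece has no marks. It has at most one hole, since the last common ancestor of two holes would lie in $V$. Regarding the hole as a distinguished leaf gives, for $m\ge1$,

$$\mathbb P(|R|=m)\le(1-q)^m\Big(\pi_m+\frac{\rho\,(m+1)\pi_{m+1}}{p_0}\Big)\le Cm^{-3/2}(1+qm)e^{-qm}.$$

This proves the bounds on $R$.

The piece containing $o$ has size $Y=1+\sum_{i=1}^{d(o)}|R_i|$, where the $R_i$ are the top pieces of the branches. Therefore

$$\rho\,\mathbb E|P|=\mathbb E[Y;\ o\in V]=\mathbb EY-\mathbb E|R|=1,$$

so $cs\le\mathbb E|P|\le s$.

Condition on $d(o)=d$, writing $\mathbb E_d$, and put $L=\max(s,d\sqrt s)$. Let $k\le3$. In the expansion of $\mathbb E_d(\sum_i|R_i|)^k$, the terms with $b\le k$ distinct indices contribute at most $Cd^bs^{k-b/2}\le CL^k$. Hence $\mathbb E_dY^k\le CL^k$.

Let $I_a$ indicate that branch $a$ contains a mark. For $a\ne b$, separating $|R_a|$ and $|R_b|$ from the rest of $Y$ gives

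$$\mathbb E_d[I_aI_bY^k]\le C\big(\eta\,\mathbb E|R|^k+\eta^2L^k\big)\le CqL^k.$$

We have $\mathbf 1\{o\in V\}\le\mathbf 1\{U_o\le q\}+\sum_{a<b}I_aI_b$, and $U_o$ is independent of $Y$. So

$$\mathbb E_d[Y^k;\ o\in V]\le CL^k\min\{1,q(1+d^2)\}\le CL^{k-2}s(1+d^2).$$

Taking $k=2$, averaging over $d$ and dividing by $\rho$ gives $\mathbb E|P|^2\le Cs^2$. The Paley–Zygmund inequality then gives $\mathbb E\min(|P|,s)\ge cs$.

Finally, use (8), the cases $k=2,3$, and $L\le\max(s,d^2)$ to obtain

$$\mathbb E_d[Y^2\omega(Y)^2;\ o\in V]\le Cs(1+d^2)\omega(L)^2\le Cs(1+d^2)\big(\omega(s)^2+\omega(d^2)^2\big).$$

Average over $d$ using (2), recall that $\omega\ge1$, and divide by $\rho$. ∎

### 4.3. Summing over scales

Define

$$F_j(T)=\mathbb E_U\sum_{j\text{-pieces }Q}F(Q).$$

Then $F_0(T)=F(\bullet)|T|$, where $\bullet$ is the one-vertex tree. For each fixed $T$, we have $F_j(T)\to F(T)$ as $j\to\infty$.

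Since $V_j\subseteq V_{j-1}$, each $j$-piece $Q$ is a union of $(j-1)$-pieces. These are determined by $Q$ with its labels and holes. Put

$$\psi_j(Q)=F(Q)-\sum_{(j-1)\text{-pieces }Q'\subseteq Q}F(Q').$$

Let $\nu(Q)$ count the vertices of $Q$ that are $(j-1)$-marked but not $j$-marked. Add these new marks one at a time. A new mark $a$ enlarges the set of last common ancestors by at most two vertices: $a$ itself, and its deepest ancestor whose fringe subtree already contains a mark. Both lie in the $j$-piece of $a$, because the root of a regular piece has a $j$-mark in its fringe subtree. Thus

$$|\psi_j(Q)|\le2\nu(Q)\,\omega(|Q|). \tag{10}$$

Given the tree and its $j$-marks, $\nu(Q)$ is binomial, with at most $|Q|$ trials and success probability $3q/(1-q)\le4q$. Its first two conditional moments are at most $4q|Q|$ and $4q|Q|+16q^2|Q|^2$.

Considering $m\le s$ and $m>s$ separately shows that $qm\,\omega(m)^2\le\omega(s)^2+q^2m^2\omega(m)^2$. Hence (10) and Lemma 8 give $\mathbb E\psi_j(P)^2\le C\omega(s)^2$. Define

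$$\mu_j=\frac{\mathbb E\psi_j(P)}{\mathbb E|P|},\qquad\bar\psi_j(Q)=\psi_j(Q)-\mu_j|Q|.$$

Then

$$|\mu_j|\le Cq\,\omega(s),\qquad\mathbb E\bar\psi_j(P)=0,\qquad\mathbb E\bar\psi_j(P)^2\le C\omega(s)^2=C\varepsilon_j^2s. \tag{11}$$

For the top piece, (8), (10) and Lemma 8 give

$$\mathbb E|\bar\psi_j(R)|\le C\omega(s)\sum_{k=1}^2q^k\mathbb E|R|^k\le C\varepsilon_j,\qquad \mathbb E\bar\psi_j(R)^2\le C\omega(s)^2\sum_{k=1}^3q^k\mathbb E|R|^k\le C\varepsilon_j^2\sqrt s. \tag{12}$$

Put $X_j=F_j-F_{j-1}-\mu_j|\cdot|$. Then $X_j=\Psi_j+h_j$, where

$$\Psi_j(T)=\mathbb E_U\sum_{v\in V_j}\bar\psi_j(P(v)),\qquad h_j(T)=\mathbb E_U\,\bar\psi_j(R).$$

By Lemmas 7 and 5(c), $X_j\in\mathcal H$. We claim that

$$\|X_j\|_*\le C\varepsilon_j. \tag{13}$$

Let $d\le\sqrt n$.

*Case $n\ge s$.* By (9), (11) and Lemma 8, $\mathbb E[\Psi_j(\mathbf F_d)^2;|\mathbf F_d|\le n]\le C\varepsilon_j^2d\sqrt n$. By (12) and independence of the trees,

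$$\mathbb Eh_j(\mathbf F_d)^2\le C\varepsilon_j^2(d\sqrt s+d^2)\le C\varepsilon_j^2d\sqrt n.$$

*Case $n<s$.* On a forest of size $M\le n$, (10) and (11) give $|X_j|\le Cq\,\omega(s)M$. Hence $X_j^2\le C\varepsilon_j^2M$, and (3) gives the bound $C\varepsilon_j^2d\sqrt n$.

This proves (13). The series $\mu=F(\bullet)+\sum_{j\ge1}\mu_j$ converges by (11), and $F-\mu|\cdot|=\sum_{j\ge1}X_j$ pointwise. Since $\sum_j\varepsilon_j<\infty$, we get $F-\mu|\cdot|\in\mathcal H$. Thus (7) holds and $F$ satisfies the full CLT. ∎

The dichotomy in Theorem 1 is proved in Section 6.

## 5. Proof of Theorem 2

Write $e_r=e_r(f)$ and $\mu=\mathbb Ef(\mathcal T)$. By Lemma 5(b), $\Sigma f-\mu|\cdot|\in\mathcal H$. It remains to show that $\partial\Sigma f/\sqrt n\to0$ in probability.

For a toll $h$ and $1\le r\le\infty$, put

$$S_r(h)=\sum_u|h(\mathcal T_n^u)|,\qquad S'_r(h)=\sum_u|h(B_0^u)|.$$

Here $u$ ranges over the ancestors of $w$, including $w$, at distance less than $r$ from $w$. If $h$ is $r$-local, or if $r=\infty$, then $|\partial\Sigma h|\le S_r(h)+S'_r(h)$.

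Replacing a fringe subtree by a leaf shows that, for $\phi\ge0$,

$$\sum_{|T|=m}\pi(T)\sum_{u\in T}\phi(T^u)=\mathbb E\big[\phi(\mathcal T)\,\kappa(m-|\mathcal T|)\big]. \tag{14}$$

Here $\kappa(l)=0$ for $l<0$, and otherwise

$$\kappa(l)=p_0^{-1}\sum_{|T|=l+1}\pi(T)\,\#\{\text{leaves of }T\}\le C(l+1)^{-1/2}.$$

Let $Z_k$ now denote the generation sizes of $\mathcal T$, so that $\mathbb EZ_k^2=1+k\sigma^2$. We need three estimates, with constants independent of $h$.

First, Lemma 4(c) and (14), summed over $m\le n$, give

$$\mathbb ES'_r(h)\le C\,\mathbb E\Big[|h(\mathcal T)|\sum_{k<r}Z_k;\ |\mathcal T|\le n\Big]\le C\|h\|_2\min(r^{3/2},n^{3/4}). \tag{15}$$

Second, given $\mathcal T_n$, a vertex $u$ is an ancestor of $w$ with probability $|\mathcal T_n^u|^2/n^2$. By (14) and Cauchy–Schwarz,

$$\mathbb ES_\infty(h)\le\frac{C\|h\|_2}{\sqrt n}\Big(\sum_{m\le n}\frac{m^{5/2}}{n+1-m}\Big)^{1/2}\le C\|h\|_2\,n^{3/4}\sqrt{\log n}. \tag{16}$$

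For the third estimate, let $K$ be a power of two with $K\asymp\sqrt n/\log n$. Let $E$ be the event that $x$ and $y$ both have distance at least $K$ from $w$, and that every generation of $\mathcal T_n$ has at most $\lambda\sqrt n$ vertices. The largest generation of $\mathcal T_n$ has expected size $O(\sqrt n)$ by [1]. Together with Lemma 4(d), this gives $\limsup_n\mathbb P(E^c)\le C/\lambda$.

Let $h$ be $r$-local, with $r\le K$. On $E$, for each $u$ in the sum $S_r(h)$, the vertices $x,y$ lie in the fringe subtrees of distinct vertices $a,b$ of generation $r$ of $\mathcal T_n^u$. By (14),

$$\mathbb E[S_r(h);E]\le\frac1{n^2\pi_n}\,\mathbb E\Big[|h(\mathcal T)|\,\kappa(n-|\mathcal T|)\sum_{a\ne b}|\mathcal T^a||\mathcal T^b|;\ Z_r\le\lambda\sqrt n\Big],$$

where $a,b$ range over generation $r$. For each pair, condition on $\mathcal T^{(r)}$ and on the other subtrees rooted in that generation. The remaining triple convolution is $O(\sqrt n)$, as in (6). Thus

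$$\mathbb E[S_r(h);E]\le C\,\mathbb E\big[|h(\mathcal T)|Z_r^2;\ Z_r\le\lambda\sqrt n\big]\le C\lambda\sqrt{nr}\,\|h\|_2. \tag{17}$$

For fixed $r$, $\lambda$ and square-integrable $h$, the middle expression is $o(\sqrt n)$ by dominated convergence.

Fix a power of two $r_0$. With $r$ ranging over powers of two, write

$$f=f_{r_0}+\sum_{r_0<r\le K}(f_r-f_{r/2})+(f-f_K).$$

We bound the contribution of each part to $\mathbb E[|\partial\Sigma f|;E]$.

- The first part contributes $o(\sqrt n)$, by (15) and (17).
- The last part contributes $O(e_Kn^{3/4}\sqrt{\log n})=O(\sqrt n(\log n)^{1-\beta})=o(\sqrt n)$, by (15) and (16).
- In the middle part, $\|f_r-f_{r/2}\|_2\le e_{r/2}\le Cr^{-1/2}$. The terms $S'_r$ therefore total $O(K)=o(\sqrt n)$ by (15). The terms $S_r$ are bounded by (17).

Hence

$$\limsup_n\,n^{-1/2}\,\mathbb E[|\partial\Sigma f|;E]\le C\lambda\sum_{r>r_0}\sqrt r\,e_{r/2}.$$

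The series over powers of two converges. Let $r_0\to\infty$, and then $\lambda\to\infty$. ∎

## 6. Non-degeneracy and subtree counts

The next lemma is a version of the switching argument in [13, 14].

**Lemma 9.** *Suppose that $F$ satisfies the full CLT. Let $t,t'$ be admissible trees of equal size. If replacing a fringe copy of $t$ by $t'$ always increases $F$ by at least $a>0$, then $\gamma>0$.*

*Proof.* The fringe subtrees of $\mathcal T_n$ equal to $t$ or $t'$ are disjoint. Their number $M$ satisfies $\mathbb EM\sim(\pi(t)+\pi(t'))n$, by Theorem J.

Condition on their positions and on the rest of the tree. The indicators of $t'$ at these positions are independent, with mean $\theta=\pi(t')/(\pi(t)+\pi(t'))$. Each has conditional covariance at least $a\theta(1-\theta)$ with $F$. By Bessel's inequality, the conditional variance of $F$ is at least $a^2\theta(1-\theta)M$. ∎

**The dichotomy in Theorem 1.** Suppose that two admissible trees of equal size satisfy $F(t')-F(t)>2c_0$. Cutting the edge above the fringe copy shows that Lemma 9 applies with $a=F(t')-F(t)-2c_0$. If there is no such pair, the second alternative holds. ∎

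**Lemma 10.** *If $\mathbb Eg(\xi)^2=\infty$, then $\big(\sum_{v\in\mathcal T_n}g(d(v))-a_n\big)/\sqrt n$ is not tight for any constants $a_n$.*

*Proof.* The multiset of outdegrees of $\mathcal T_n$ is that of $n$ independent copies of $\xi$ conditioned to sum to $n-1$. This event has probability $n\pi_n$; see [8]. Fix $\theta\ne0$ and put $\varphi_n(z)=\mathbb E\exp\big(i(\theta g(\xi)+z\xi)/\sqrt n\big)$. Fourier inversion gives

$$\Big|\mathbb E\exp\Big(\frac{i\theta}{\sqrt n}\sum_vg(d(v))\Big)\Big|\le C\int_{|z|\le\pi\sqrt n/\ell}|\varphi_n(z)|^n\,dz.$$

With $\xi'$ an independent copy of $\xi$,

$$n\big(1-|\varphi_n(z)|^2\big)=2n\,\mathbb E\sin^2\frac{\theta(g(\xi)-g(\xi'))+z(\xi-\xi')}{2\sqrt n}.$$

By Fatou's lemma this tends to infinity for each $z$, because $\theta g(\xi)+z\xi\notin L^2$.

It is also at least $cz^2-C$ on the range of integration. To see this, restrict to $\xi,\xi'\le D$, where the support of $\xi$ in $[0,D]$ has gcd $\ell$, and use $\sin^2(a+b)\ge\frac12\sin^2b-a^2$.

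By dominated convergence, the characteristic function tends to zero at every $\theta\ne0$. This rules out tightness under any centring. ∎

**Proof of Theorem 3.** Put $k=|\mathbf t|$. Let $\mathcal U$ be the finite set of trees with at most $2k$ vertices and outdegrees at most $2\Delta$. The union of two intersecting copies of $\mathbf t$ is a copy of a member of $\mathcal U$, and each union arises from boundedly many pairs. So $n_{\mathbf t}^2\le C\sum_{\mathbf u\in\mathcal U}n_{\mathbf u}$, and $\|n_{\mathbf t}\|_2<\infty$ by (1). Lemma 5(b) gives the first condition in (7).

Next, $\partial N_{\mathbf t}$ is nonnegative and at most the number of copies containing $w$. Call a copy *heavy* if one of its vertices has outdegree greater than $D$ in the host tree. At most a constant $C_D$ of the copies containing $w$ are not heavy. Let $N_{\mathbf u}^{>D}$ and $n_{\mathbf u}^{>D}$ count heavy copies. Two heavy copies containing $w$ have a heavy union, so

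$$(\partial N_{\mathbf t})^2\le2C_D^2+C\sum_{\mathbf u\in\mathcal U}N_{\mathbf u}^{>D}(\mathcal T_n).$$

The toll $n_{\mathbf u}-n_{\mathbf u}^{>D}$ is bounded and local. By (1) and Theorem J, $\mathbb EN_{\mathbf u}^{>D}(\mathcal T_n)/n\to\mathbb En_{\mathbf u}^{>D}(\mathcal T)$. This limit tends to zero as $D\to\infty$. Hence $\mathbb E(\partial N_{\mathbf t})^2=o(n)$, and the full CLT follows.

Now suppose that $\xi$ is unbounded and $\Delta\ge2$. Fix $D\ge\Delta$ with $p_D>0$, such that the support of $\xi$ in $[0,D]$ has gcd $\ell$. Let $Q$ be the complete $D$-ary tree of height $k$, and embed $\mathbf t$ in $Q$. Choose a vertex of $\mathbf t$ of outdegree $\Delta$. Replace the fringe subtree of $Q$ at that vertex by a vertex with $d$ branches, each equal to $Q$, where $d$ is large and $p_d>0$.

The resulting admissible tree $S'$ has size of order $d$ and contains at least $\binom d\Delta$ copies of $\mathbf t$. By the choice of $D$, for large $d$ there is an admissible tree $S$ of the same size with outdegrees at most $D$. Graft $S$ and $S'$ at the same leaf of $Q$ to obtain $t$ and $t'$. Then

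$$N_{\mathbf t}(t')-N_{\mathbf t}(t)\ge\binom d\Delta-O(d)>0.$$

The trees $t,t'$ agree up to height $k$. So replacing a fringe copy of $t$ by $t'$ changes $N_{\mathbf t}$ by exactly this difference, and Lemma 9 gives $\gamma>0$.

The last assertion of Theorem 3 is Lemma 10 with $g(d)=\binom d\Delta$. ∎

## 7. Applications and sharpness

Say that $\xi$ has *full support* if $p_d>0$ for all $d$. This holds for uniform labelled trees and uniform plane trees.

### The spectrum

Let $\lambda_i(T)$ be the adjacency eigenvalues of $T$. The law of large numbers for the spectrum of $\mathcal T_n$ is due to Bhamidi, Evans and Sen [2]. A central limit theorem for the multiplicity of a fixed eigenvalue is announced in [5].

**Corollary 11.** *If $\phi:\mathbb R\to\mathbb R$ is Lipschitz or of bounded variation, then $\sum_i\phi(\lambda_i)$ satisfies the full CLT. This includes the energy $\sum_i|\lambda_i|$ and the counting function $\#\{i:\lambda_i\le z\}$ at every real $z$. If $\xi$ has full support, then $\gamma>0$ for the energy and for the counting function at every $z$.*

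*Proof.* Deleting an edge perturbs the adjacency matrix by a matrix with nonzero eigenvalues $1$ and $-1$. By Weyl's inequalities, the counting function changes by at most $1$ everywhere. The cut cost is therefore at most the total variation of $\phi$. By Lidskii's inequality, the ordered spectrum moves by at most $2$ in $\ell^1$. The cut cost is therefore also at most $2\operatorname{Lip}(\phi)$. Theorem 1 applies.

For non-degeneracy we use the dichotomy. Take four stars, each with more than $z^2$ leaves, and join their centres to a new root. By interlacing, this tree has at least four eigenvalues above $|z|$ and four below $-|z|$. A star of the same size has just one positive and one negative eigenvalue. The two counting functions thus differ at $z$ by at least $3$.

The star on $m$ vertices has energy $2\sqrt{m-1}$. The path has $|\lambda_i|\le2$, so its energy is at least $\frac12\sum_i\lambda_i^2=m-1$. The difference is unbounded. ∎

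### Maximum matchings

**Corollary 12.** *Let $M(T)$ be the number of maximum matchings of $T$. If $\mathbb E[\xi^2\log^2(2+\xi)]<\infty$, then $\log M$ satisfies the full CLT. If moreover $\xi$ has full support, then $\gamma>0$.*

*Proof.* Let $|T|=m$ and let $e$ be an edge. The tree has $\binom m2$ nontrivial paths.

Suppose that deleting $e$ preserves the matching number. Then $M(T-e)\le M(T)$. Each maximum matching containing $e$ can be switched along one alternating path into a maximum matching avoiding $e$. So $M(T)\le m^2M(T-e)$.

Otherwise every maximum matching contains $e$, and $M(T)\le M(T-e)$. Each maximum matching of $T-e$ has an augmenting path in $T$, so $M(T-e)\le m^2M(T)$.

Thus Theorem 1 applies with $\omega(m)=4+2\log m$.

For non-degeneracy, let $t$ have two branches: a leaf, and a four-vertex path rooted at an end. In $t'$, replace the path by a three-leaf star rooted at its centre. In any tree containing such a fringe subtree, no maximum matching uses the edge to the second branch. Replacing $t$ by $t'$ therefore multiplies $M$ by $3$, and Lemma 9 applies. ∎

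### Packing, covering and partition functions

The following parameters have bounded cut cost. They therefore satisfy the full CLT for every $\xi$ of finite variance.

- The maximum number of vertex-disjoint copies of members of an arbitrary, possibly infinite, family of trees. A cut destroys at most one copy.
- The minimum number of balls of a fixed radius that cover the tree. After a cut, it suffices to add balls centred at the two endpoints.
- The logarithm of the partition function of a finite-state spin system with strictly positive symmetric edge weights $J(a,b)$. The cost is at most $\max|\log J(a,b)|$, at any temperature.

### Sharpness

*The exponent in Theorem 1.* The parameter $F(T)=\sqrt{|T|}\,\mathbf 1\{\text{the first child of }o\text{ is a leaf}\}$ has cut cost at most $3\sqrt{|T|}$. By local convergence to Kesten's tree [8], $F(\mathcal T_n)/\sqrt n$ has a non-degenerate Bernoulli limit. So the exponent $1/2$ cannot be reached. We do not claim that the exact summability condition in (2) is necessary.

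*The moment condition in Theorem 1.* The parameter $\sum_vd(v)\,\omega(d(v))$ has cut cost at most $2\omega$. By Lemma 10, the conclusion fails for it if $\mathbb E[\xi^2\omega(\xi)^2]=\infty$. The moment condition in (2) is therefore optimal whenever $\omega(n^2)=O(\omega(n))$, for example for powers of the logarithm.

*The exponent in Theorem 2.* For real $\theta\ne0$, the bounded toll $\cos(\theta\log|T|)$ has $e_r=O(r^{-1/2})$. When $\xi$ has a finite moment of order greater than two, its additive functional fluctuates on the scale $\sqrt{n\log n}$, by Fill, Janson and Wagner [6]. So the logarithmic factor in Theorem 2 cannot be dropped.
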